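\documentclass{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The packing density of the cross-polytope]{An elementary proof of the
upper bounds on the packing density of the cross-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Fejes T\'oth, Fodor and V\'{\i}gh \cite{FFV} gave upper bounds on the packing
density of the $n$-dimensional regular cross-polytope that are non-trivial for
$n\geq 7$, and showed that this density is $O(0.86850^n)$. We give short,
self-contained proofs of both results. The exponential decay comes from an
integral that factors over the coordinates. It yields $O(0.864^n)$ without the
Kabatiansky--Levenshtein theorem. The bounds in fixed dimensions are recovered
exactly by one change of variables, without intrinsic volumes or outer angles.
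\end{abstract}

\maketitle

\section{Introduction}
A \emph{packing} of a convex body $K\subset\R^n$ is a family $\{\varphi_iK\}$ of
images of $K$ under isometries, no two of which share an interior point. Its
\emph{density} is the upper limit, as $L\to\infty$, of the fraction of $[-L,L]^n$
that it covers. The \emph{packing density} $\delta(K)$ is the least upper bound of
these densities. We write $|x|$ for the Euclidean norm, $B^n$ for its unit ball,
and
$$X^n=\{x\in\R^n:\|x\|_1\leq 1\},\qquad \vol(X^n)=\frac{2^n}{n!},$$
for the regular cross-polytope.

Most of the work in high dimensions concerns the ball. Blichfeldt \cite{Bl}
proved that $\delta(B^n)\leq (n+2)2^{-(n+2)/2}$. His exponent was improved by
Sidel'nikov \cite{Si}, by Levenshtein \cite{Le}, and by Kabatiansky and
Levenshtein \cite{KL}, who reached $2^{-(0.599+o(1))n}$. For the improvements made
in 2026, see Zubrilina \cite{Zu} and the references there.

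The cross-polytope tiles space when $n=2$ or $4$. Gravel, Elser and Kallus
\cite{GEK} gave an explicit bound below $1$ for $n=3$, and Jiao and Shan \cite{JS}
recently used dihedral angles to show that $\delta(X^n)<1$ for all $n\geq 5$.
Explicit bounds for $n\geq 7$ are due to G. Fejes T\'oth, Fodor and V\'{\i}gh
\cite{FFV}. They combined the extension of Blichfeldt's method by G. Fejes T\'oth
and W. Kuperberg \cite{FK} with a Steiner-type formula and with the intrinsic
volumes of $X^n$, computed by Betke and Henk \cite{BH}. They also obtained
$\delta(X^n)=O(0.86850^n)$ by applying the Kabatiansky--Levenshtein theorem to the
inspheres.

We prove their results in the following form. First,
\begin{equation}\label{exp}
\delta(X^n)\leq 2(n+1)\,0.873^n\ \text{ for all } n,
\qquad\text{and}\qquad \delta(X^n)=O(0.864^n).
\end{equation}
Second, for $0<t<1$,
\begin{equation}\label{main}
\frac1{\delta(X^n)}\geq P_n(t):=\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}\beta_jw_j,
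\end{equation}
where $\beta_j=\int_1^{\sqrt2}r\bigl(r^j+(2-r)^j\bigr)\,dr$, $w_0=w_1=1$, and
$$w_j=\frac{n!}{(n-j)!\,n^j}\int_{[0,1]^{j-1}}
\left(\frac{n}{n-j+1+|u|^2}\right)^{j/2}du\qquad(2\leq j\leq n).$$
This is the same bound that is tabulated in \cite{FFV}. Third, it is non-trivial
in the same range:
\begin{equation}\label{seven}
\sup_{0<t<1}P_n(t)>1\qquad\text{for every } n\geq 7.
\end{equation}

Section~2 proves \eqref{exp} by an argument different from that of \cite{FFV}.
Sections~3 and 4 prove \eqref{main} and \eqref{seven}. There we keep the weight
function of \cite{FK,FFV}, and the simplification lies in how it is integrated.

\subsection{Two tools}
Since $\|x\|_1\leq\sqrt n\,|x|$, we have
\begin{equation}\label{ball}
y+\varrho B^n\subseteq\bigl(\|y\|_1+\varrho\sqrt n\,\bigr)X^n .
\end{equation}

The other tool is Blichfeldt's averaging principle. Let $g\geq0$ be a measurable
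function with bounded support. If $\sum_i g(\varphi_i^{-1}x)\leq M$ for every
packing $\{\varphi_iK\}$ and every point $x$, then
\begin{equation}\label{average}
\delta(K)\int_{\R^n}g(x)\,dx\leq M\vol(K).
\end{equation}
Indeed, if $\nu$ members of the packing meet $[-L,L]^n$, then integration over a
slightly larger cube gives $\nu\int g\leq M(2L+O(1))^n$. These members cover a
volume of at most $\nu\vol(K)$, and we let $L\to\infty$.

\section{Upper bound using spherical codes}
For $0\leq s<1$, let $M(N,s)$ be the largest number of unit vectors in $\R^N$ with
pairwise inner products at most $s$. Fix such an $s$ and a number $h>0$, and put
$$D=h\sqrt{\frac{n(1-s)}2},\qquad \psi(h)=e^{-h^2/2}+h\int_0^he^{-r^2/2}\,dr.$$
Write each $x\in\R^n$ as $x=y+z$, where $z$ is obtained by truncating every
coordinate of $x$ to the interval $[-h,h]$, and let
$$H(x)=h\|y\|_1+\tfrac12|z|^2.$$
This is Huber's loss function \cite{Hu} summed over the coordinates of $x$. Hence
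the integral of $e^{-H}$ factors:
\begin{equation}\label{product}
\int_{\R^n}e^{-H(x)}\,dx=\left(\frac{2\psi(h)}h\right)^n.
\end{equation}

For $T>0$, we compare the two bodies
$$L_T=\{x:H(x)\leq T\}\qquad\text{and}\qquad K_T=\frac{T+D^2/2}{h}\,X^n.$$
If $x\in L_T$, then by \eqref{ball} the ball with centre $y$ and radius
$(D^2+|x-y|^2)/(2h\sqrt n)$ lies in $K_T$.

Take a packing $\{\varphi_iK_T\}$ and any point, which we may assume to be the
origin. If this point lies in $\varphi_iL_T$, then $\varphi_iK_T$ contains a ball
with some centre $p_i$ and radius
$$\varrho_i=\frac{D^2+|p_i|^2}{2h\sqrt n}.$$
These balls do not overlap, so
$|p_i-p_j|^2\geq(\varrho_i+\varrho_j)^2\geq4\varrho_i\varrho_j$ for $i\neq j$.
Stereographic projection takes the centres to the unit vectors
$$v_i=\frac{(2Dp_i,\;D^2-|p_i|^2)}{D^2+|p_i|^2}\in\R^{n+1},$$
and for $i\neq j$,
$$\ip{v_i}{v_j}=1-\frac{2D^2|p_i-p_j|^2}{(D^2+|p_i|^2)(D^2+|p_j|^2)}
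\leq1-\frac{2D^2}{h^2n}=s.$$
Thus no point lies in more than $M(n+1,s)$ of the sets $\varphi_iL_T$. Since
$\delta(K_T)=\delta(X^n)$, inequality \eqref{average} gives
$$\delta(X^n)\vol(L_T)\leq M(n+1,s)\left(\frac2h\right)^n\frac{(T+D^2/2)^n}{n!}.$$
Multiply by $e^{-T}$ and integrate over $T>0$. On the left,
$\int_0^\infty\vol(L_T)e^{-T}dT$ is the integral \eqref{product}. On the right,
$\int_0^\infty(T+D^2/2)^ne^{-T}dT\leq e^{D^2/2}n!$. We conclude that
\begin{equation}\label{codes}
\delta(X^n)\leq M(n+1,s)\left(\frac{e^{(1-s)h^2/4}}{\psi(h)}\right)^n.
\end{equation}

Take $h=5/4$. We have $\psi(0)=1$, $\psi'(0)=0$ and $\psi''(h)=e^{-h^2/2}$, so
$$\psi(h)\geq1+\frac{h^2}2-\frac{h^4}{24}+\frac{h^6}{240}-\frac{h^8}{2688}>1.693.$$
For $s=0$, the base in \eqref{codes} is less than $e^{25/64}/1.693<0.873$. The
elementary fact that $M(N,0)=2N$ (see Rankin \cite{Ra}) now gives the first half
of \eqref{exp}, and with it the exponential decay.

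\subsection{Lowering the base}
To get below $0.86850$, a crude bound on $M(N,s)$ for one small $s>0$ is enough.
Let $v_1,\dots,v_M\in\R^N$ be unit vectors, and put
$$S_k=\sum_{i,j}\ip{v_i}{v_j}^k=\Bigl|\sum_iv_i^{\otimes k}\Bigr|^2\geq0,
\qquad S_0=M^2.$$
We claim that
\begin{equation}\label{sums}
(N+k)S_{k+2}\geq(k+1)S_k\qquad(k\geq0).
\end{equation}
Number the factors of $(\R^N)^{\otimes(k+2)}$ from $0$ to $k+1$. For
$1\leq l\leq k+1$, let $A_l(v)$ be the tensor with the identity
$\sum_\alpha e_\alpha\otimes e_\alpha$ in the factors $0$ and $l$, and with $v$ in
each of the other $k$ factors. For unit vectors $v,w$ with $\ip vw=\tau$, and for
$l\neq l'$,
$$\ip{A_l(v)}{A_l(w)}=N\tau^k,\qquad
\ip{A_l(v)}{A_{l'}(w)}=\ip{A_l(v)}{w^{\otimes(k+2)}}=\tau^k.$$
So $A=\sum_{i,l}A_l(v_i)$ and $V=\sum_iv_i^{\otimes(k+2)}$ satisfy
$|A|^2=(k+1)(N+k)S_k$, $\ip AV=(k+1)S_k$ and $|V|^2=S_{k+2}$. The Cauchy--Schwarz
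inequality gives \eqref{sums}.

Now suppose that $\ip{v_i}{v_j}\leq s$ for $i\neq j$, where $s^2=m/(N+m)$ and
$m\geq2$ is even. The polynomial $\tau^m(\tau+s)^2(\tau-s)$ is non-positive for
$\tau\leq s$, and at most $2$ at $\tau=1$. Summing it over all $M^2$ inner products
and using \eqref{sums}, we get
$$2M\geq(S_{m+3}-s^2S_{m+1})+s(S_{m+2}-s^2S_m)\geq\frac{s\,S_m}{N+m}.$$
Iterating \eqref{sums} gives
$$S_m\geq M^2\,\frac{1\cdot3\cdots(m-1)}{(N+m)^{m/2}}
\geq M^2\left(\frac{s}{\sqrt e}\right)^m,$$
because $\ln1+\ln3+\dots+\ln(m-1)\geq\frac12\int_0^m\ln r\,dr$ by concavity. Hence
$$M(N,s)\leq\frac{2(N+m)}{s}\left(\frac{\sqrt e}{s}\right)^m.$$

Let $m$ be the least even integer with $288m\geq n+1$, and let $N=288m$. Then
$s=1/17$. Since $(17\sqrt e)^{1/288}<1.012$, we obtain $M(n+1,1/17)=O(1.012^n)$.
Finally, $1.012\,e^{25/68}/1.693<0.864$, so \eqref{codes} yields the second half of
\eqref{exp}.

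\section{Blichfeldt's gauge function}
The function
$$f(r)=\begin{cases}\min\{1,(2-r)^2/2\}&\text{for } 0\leq r\leq1,\\
\max\{0,1-r^2/2\}&\text{for } r\geq1\end{cases}$$
is due to Blichfeldt \cite{Bl}, and is called $f^*$ in \cite{FFV}. It has the
property that
\begin{equation}\label{gauge}
\sum_if(|p_i|)\leq1\qquad\text{whenever } |p_i-p_j|\geq2\text{ for all } i\neq j.
\end{equation}
We include a proof. Let $p_0,\dots,p_m$ be the points of norm less than $\sqrt2$,
with $r=|p_0|$ the smallest norm. We may assume that $m\geq1$. Then $r>2-\sqrt2$,
and $|p_i|\geq1$ for $i\geq1$. Put $q_i=1-|p_i|^2/2$ and $Q=q_1+\dots+q_m$. We must
show that $Q\leq1-f(r)$.

For $i\neq j$ we have $\ip{p_i}{p_j}\leq-q_i-q_j$. Expanding
$|\mu p_0+p_1+\dots+p_m|^2\geq0$ with $\mu\geq1$ therefore gives
$$\mu q_0+Q\leq\frac{\mu^2+m}{\mu+m}\leq\frac{\mu^2+1}{\mu+1}.$$
If $r\geq1$, take $\mu=1$. If $r<1$, take $\mu=(2-r)/r$. The right-hand side is then
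$\mu-1+r$, so $Q\leq\mu r^2/2-1+r=1-(2-r)^2/2$. This proves \eqref{gauge}.

Fix $0<t<1$, and put $a=1-t$ and $\varrho=t/\sqrt n$. Following \cite{FK}, let
$$g(x)=f\bigl(d(x,aX^n)/\varrho\bigr),$$
where $d$ denotes Euclidean distance. Given a packing $\{\varphi_iX^n\}$ and a
point $x$, let $c_i$ be the point of $\varphi_i(aX^n)$ nearest to $x$. By
\eqref{ball}, the ball $c_i+\varrho B^n$ lies in $\varphi_iX^n$. Hence
\eqref{gauge} applies to the points $(c_i-x)/\varrho$, and \eqref{average} gives
\begin{equation}\label{reduction}
\frac1{\delta(X^n)}\geq\frac{n!}{2^n}\int_{\R^n}g(x)\,dx
=n!\int_{[0,\infty)^n}g(x)\,dx.
\end{equation}

\section{The case of a fixed dimension}
We show that the right-hand side of \eqref{reduction} equals $P_n(t)$. Note that
$\beta_0=\beta_1=1$, and that for $j\geq1$,
\begin{equation}\label{moments}
j\int_0^\infty r^{j-1}f(r)\,dr=-\int_0^\infty r^jf'(r)\,dr=\beta_j.
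\end{equation}

The points with $\|x\|_1\leq a$ contribute $a^n$, which is the term $j=0$. For any
other $x\in[0,\infty)^n$ there is a unique $\lambda>0$ with
$\sum_i\max\{x_i-\lambda,0\}=a$. Suppose that exactly $\ell$ coordinates exceed
$\lambda$, say the first $\ell$, and put $j=n-\ell+1$. These points are
parametrized bijectively by
$$x=(y_1+\lambda,\dots,y_\ell+\lambda,\;\lambda u),$$
where $\lambda>0$, $u\in[0,1]^{j-1}$, and $y_1,\dots,y_\ell$ are positive with sum
$a$. The Jacobian with respect to $(y_1,\dots,y_{\ell-1},\lambda,u)$ is
$\ell\lambda^{j-1}$, and $(y_1,\dots,y_{\ell-1})$ ranges over a simplex of volume
$a^{n-j}/(n-j)!$.

The point of $aX^n$ nearest to $x$ is $y=(y_1,\dots,y_\ell,0,\dots,0)$, because
$\ip{x-y}{w}\leq\lambda a=\ip{x-y}{y}$ for all $w\in aX^n$. (This description of
the nearest point is standard in optimization; see \cite{DSSC}.) Thus
$d(x,aX^n)=\lambda\sqrt{\ell+|u|^2}$. The $\binom n\ell$ choices of the large
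coordinates together contribute
$$n!\,\ell\binom n\ell\frac{a^{n-j}}{(n-j)!}\int_{[0,1]^{j-1}}\int_0^\infty
\lambda^{j-1}f\left(\frac{\lambda\sqrt{\ell+|u|^2}}{\varrho}\right)d\lambda\,du .$$
By \eqref{moments}, the inner integral is
$\beta_j\varrho^j(\ell+|u|^2)^{-j/2}/j$. Since $\ell\binom n\ell=j\binom nj$, the
contribution is $\binom njt^j(1-t)^{n-j}\beta_jw_j$. This proves \eqref{main}.

As in \cite{FFV}, non-triviality is decided by the quadratic term. Since
$\beta_0w_0=\beta_1w_1=1$, the binomial theorem gives
$$P_n(t)=1+\binom n2(\beta_2w_2-1)\,t^2+O(t^3)\qquad\text{as } t\to0.$$
For $n\geq7$, Jensen's inequality and $\sqrt2<17/12$ show that
$$w_2=\int_0^1\frac{n-1}{n-1+u^2}\,du\geq\frac{n-1}{n-1+\frac13}\geq\frac{18}{19},
\qquad \beta_2=\frac{29-16\sqrt2}6>\frac{19}{18}.$$
Hence $\beta_2w_2>1$, which proves \eqref{seven}.

The inner parallel body of $X^n$ at distance $\varrho$ is $aX^n$. So, in the
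notation of \cite{FFV}, $P_n(t)=G(t/\sqrt n)/\vol(X^n)$ for the gauge $f^*$, and
the entries of Tables~3 and 4 there are numerical evaluations of \eqref{main}.
Table~\ref{values} lists a few of them. They are not used in any proof above.

\begin{table}[htb]
$\begin{array}{c|c|c|c}
n&\text{Upper bound}&n&\text{Upper bound}\\
\hline
7&0.99805&36&0.08635\\
8&0.98606&100&3.48295\times10^{-5}\\
24&0.30697&1000&6.36493\times10^{-58}
\end{array}$
\bigskip
\caption{\label{values}Values of the bound \eqref{main} on $\delta(X^n)$, quoted
from \cite{FFV} and not recomputed.}
\end{table}

\section{Concluding remarks}
The bound \eqref{main} can be evaluated without numerical integration. With
$W=j-1-|u|^2$, the integrand in $w_j$ is $(1-W/n)^{-j/2}$, where $0\leq W<n$. The
terms of its binomial series are non-negative and have rational integrals. Every
truncation of these series therefore gives a rigorous bound on $\delta(X^n)$, and
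these bounds converge to \eqref{main}.

Several ideas in Section~2 have earlier sources. Inequality \eqref{codes} is
modelled on Yaglom's classical bound on $\delta(B^n)$ in terms of codes on $S^n$,
which Sah, Sawhney, Stoner and Zhao \cite{SSSZ} adapted to translative packings of
$\ell_p$-balls. Estimating the volume of a set such as $L_T$ through the weight
$e^{-H}$ is a standard device; see Kabluchko and Prochno \cite{KP}. The use of the
sums $S_k$ for packing bounds goes back to Sidel'nikov \cite{Si}, and
Subsection~2.1 is an instance of the linear programming method \cite{DGS,KL}. We
claim no novelty for the bound on codes obtained there.

Stronger bounds on codes can be inserted into \eqref{codes} directly. Kabatiansky
and Levenshtein \cite{KL} proved that, for fixed $0<s<1$,
$$\limsup_{N\to\infty}\frac{\ln M(N,s)}N\leq(1+\sigma)\ln(1+\sigma)-\sigma\ln\sigma,
\qquad\sigma=\frac1{2\sqrt{1-s^2}}-\frac12 .$$
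For $s=1/4$ the right-hand side is less than $0.08394$. With $h=3/2$ we have
$\psi(h)>1.9534$, and \eqref{codes} gives $\delta(X^n)=O(0.849^n)$. This does not
reach the bound $O(0.82886^n)$ conjectured in \cite{FFV}.

\end{document}
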